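# The torus bound for curved tubes by linear interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exner, Freitas and Krejčiřík proved that the spectral threshold of a curved tube is at least the smaller of the thresholds of two tori, built over circles with the extreme curvatures of the reference curve. They also bounded these thresholds below by a positive constant independent of the curvature. We obtain both assertions from one observation: the relevant inequality on the cross-section is affine in the curvature, so it holds on an interval once it holds at the endpoints. No spectral analysis of the torus is needed, and the resulting uniform constant is the best possible.

## 1. The theorem

Let $d\ge2$ and let $I\subseteq\mathbb R$ be an open interval, bounded or not. Let $\Gamma:I\to\mathbb R^d$ be a curve with a $C^1$ orthonormal frame $e_1,\dots,e_d$ such that
$$
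\dot\Gamma=e_1,\qquad \dot e_1=\kappa_1e_2 .
$$
This is all we use of the Frenet hypothesis ⟨H1⟩ of [EFK]. Let $\omega\subset\mathbb R^{d-1}$ be a nonempty bounded open set, with points $u=(u_2,\dots,u_d)$, and put $a=\sup_{u\in\omega}|u|$. Since $\omega$ is open, $|u|<a$ on $\omega$. The tube is
$$
\Omega=L(I\times\omega),\qquad L(s,u)=\Gamma(s)+\sum_{\mu=2}^d u_\mu e_\mu(s).
$$
As in ⟨H2⟩ of [EFK], we assume that $a\|\kappa_1\|_\infty<1$ and that $L$ is injective.

Let $-\Delta$ be the Laplacian in $\Omega$ with Dirichlet conditions on the lateral boundary and Neumann conditions at the ends, if there are any. Its quadratic form is $\int_\Omega|\nabla\Psi|^2$. Of its form domain $\mathcal D\subset H^1(\Omega)$ we use only the lateral Dirichlet condition: for $\Psi\in\mathcal D$, the slice
$$
\Psi_s:=\Psi(L(s,\cdot))
$$
belongs to $H_0^1(\omega)$ for almost every $s$.

The model tubes are the straight tube $T_0=\mathbb R\times\omega$ and, for $0<|k|\le1/a$, the torus built over a circle of curvature $k$:
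$$
T_k=\Big\{\big((\tfrac1k-u_2)\sin ks,\ -(\tfrac1k-u_2)\cos ks,\ u_3,\dots,u_d\big):\ 0\le s<\tfrac{2\pi}{|k|},\ u\in\omega\Big\}.
$$
The values $k=\pm1/a$ are allowed, because $1/k-u_2$ still does not vanish on $\omega$. Let $\lambda_0(k)$ be the Dirichlet spectral threshold of the open set $T_k$:
$$
\lambda_0(k)=\inf_{0\ne F\in C_c^\infty(T_k)}\frac{\int_{T_k}|\nabla F|^2}{\int_{T_k}|F|^2}.
$$

**Theorem** ([EFK, Theorem 1]). *One has*
$$
\inf\sigma(-\Delta)\ \ge\ \min\{\lambda_0(\inf\kappa_1),\ \lambda_0(\sup\kappa_1)\}. \tag{A}
$$
*Moreover, there is a constant $c$, depending only on $\omega$ and $d$, such that*
$$
\lambda_0(k)\ge c>0\qquad\text{for all } |k|<1/a. \tag{B}
$$

## 2. Previous work and what is new

Ashbaugh and Exner [AE] gave an earlier lower bound for $d=2,3$, circular cross-sections and finite nonempty discrete spectrum. The theorem above is due to Exner, Freitas and Krejčiřík, and theirs is the simplest earlier proof I know. It has four stages.

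1. Invert the metric tensor and prove a matrix inequality, in order to reduce the problem to cross-sections.
2. Decompose the Laplacian on a toroidal segment into angular modes, and conjugate the lowest mode to a Schrödinger operator with potential $-k^2/\big(4(1-ku_2)^2\big)$.
3. Use this potential to show that $\lambda_0$ is continuous, increasing for $k\le0$ and decreasing for $k\ge0$. This gives (A).
4. Combine this monotonicity with the Faber–Krahn inequality. This gives (B).

The later extensions to Dirichlet–Robin strips [FK1] and to layers [FK2] also go through an effective potential and its dependence on the curvature.

I keep from [EFK] the idea of discarding the longitudinal derivative and working on each cross-section. For this, the chain rule replaces the matrix computations of stage 1.

**What is new is that stages 2–4 are unnecessary.** An affine function that is nonnegative at two points is nonnegative between them. This yields a single proposition, of which (A) and (B) are special cases. The proof uses no eigenfunctions, no effective potential, no continuity or monotonicity of $\lambda_0$, and no isoperimetric inequality. Apart from changes of variables, its only analytic input is the Poincaré inequality on an interval.

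## 3. The proof

**Proposition.** *Suppose that $-1/a\le\alpha\le\kappa_1(s)\le\beta\le1/a$ for all $s\in I$, and put $m=\min\{\lambda_0(\alpha),\lambda_0(\beta)\}$. Then*
$$
\int_\Omega|\nabla\Psi|^2\ \ge\ m\int_\Omega|\Psi|^2\qquad\text{for all }\Psi\in\mathcal D .
$$

*Proof.* **Coordinates.** We have $\partial_{u_\mu}L=e_\mu$. Since $e_1\cdot\dot e_\mu=-\dot e_1\cdot e_\mu$, we also have $e_1\cdot\partial_sL=1-\kappa_1u_2>0$. In the moving frame, $DL$ is therefore triangular with diagonal $(1-\kappa_1u_2,1,\dots,1)$. Hence $L$ is a $C^1$ diffeomorphism, and its Jacobian and the chain rule give
$$
dx=(1-\kappa_1u_2)\,ds\,du,\qquad
|\nabla\Psi_s|^2=\sum_{\mu=2}^d|e_\mu\cdot\nabla\Psi|^2\le|\nabla\Psi|^2\quad\text{a.e.}, \tag{1}
$$
where $\nabla\Psi$ is evaluated at $L(s,u)$. The same computation applies to every $T_k$.

For $f\in H^1_0(\omega)$ define
$$
q_k(f)=\int_\omega\big(|\nabla f|^2-m|f|^2\big)(1-ku_2)\,du .
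$$

**Endpoints.** We claim that $q_k(f)\ge0$ for $k\in\{\alpha,\beta\}$. By density we may take $f\in C_c^\infty(\omega)$.

If $k\ne0$, let $F\in C_c^\infty(T_k)$ be the function equal to $f$ on every cross-section. It is constant along the circles of revolution, whose tangent is $e_1$, so the inequality in (1) is an equality for $F$. Since $m\le\lambda_0(k)$,
$$
0\le\int_{T_k}\big(|\nabla F|^2-m|F|^2\big)=\frac{2\pi}{|k|}\,q_k(f).
$$
If $k=0$, take instead $F=n^{-1/2}\chi(s/n)f(u)$, where $\chi\in C_c^\infty(\mathbb R)$ and $\int|\chi|^2=1$. The integral then equals $q_0(f)+O(n^{-2})$, and we let $n\to\infty$.

**Interpolation.** For fixed $f$, the function $k\mapsto q_k(f)$ is affine. It is nonnegative at $\alpha$ and $\beta$, hence on all of $[\alpha,\beta]$. By (1) and Fubini's theorem,
$$
\int_\Omega\big(|\nabla\Psi|^2-m|\Psi|^2\big)\ \ge\ \int_I q_{\kappa_1(s)}(\Psi_s)\,ds\ \ge\ 0. \qquad\blacksquare
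$$

*Proof of the Theorem.* For (A), take $\alpha=\inf\kappa_1$ and $\beta=\sup\kappa_1$.

For (B), take $\alpha=-1/a$ and $\beta=1/a$. Let $\Omega$ be $T_k$ itself, with one cross-section (a null set) removed if $k\ne0$. Applied to $\Psi\in C_c^\infty(T_k)$, the Proposition gives
$$
\lambda_0(k)\ \ge\ c:=\min\{\lambda_0(-1/a),\ \lambda_0(1/a)\}. \tag{2}
$$
This constant depends only on $\omega$ and $d$. Both tori $T_{\pm1/a}$ lie in the slab $|x_1|<2a$, so the Poincaré inequality on $(-2a,2a)$ gives $c\ge\pi^2/(4a)^2>0$. $\blacksquare$

## 4. Complements

The proof of the theorem is complete. The following remarks show that nothing quantitative has been lost.

**The constant (2) is optimal.** For $0\neq f\in C_c^\infty(\omega)$ put
$$
R_f(k)=\frac{\int_\omega|\nabla f|^2(1-ku_2)\,du}{\int_\omega|f|^2(1-ku_2)\,du}.
$$
For $0<|k|\le1/a$ we have $\lambda_0(k)=\inf_fR_f(k)$. Indeed, the test function $F$ above gives "$\le$", and (1) applied to functions in $C_c^\infty(T_k)$ gives "$\ge$". Each $R_f$ is continuous on $[-1/a,1/a]$, so $\inf_{|k|<1/a}\lambda_0(k)\le R_f(\pm1/a)$. Taking the infimum over $f$ and using (2), we obtain
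$$
\inf_{|k|<1/a}\lambda_0(k)=c.
$$
The limiting tori $T_{\pm1/a}$ are implicit in stage 4 of [EFK]. For planar strips, the optimal value $j_{0,1}^2/(2a)^2$ was already known [EFK, FK1]. Here $j_{\nu,1}$ is the first positive zero of the Bessel function $J_\nu$.

**The explicit constant of [EFK].** The Faber–Krahn inequality [H, Ch. 3] says that the lowest Dirichlet eigenvalue of a bounded open set $U\subset\mathbb R^d$ is at least $\big(|\mathbb S^{d-1}|/(d\,|U|)\big)^{2/d}j_{(d-2)/2,1}^2$. If the centre of mass of $\omega$ is at the origin, as in [EFK], then (1) gives $|T_{\pm1/a}|=2\pi a|\omega|$. Therefore
$$
c\ \ge\ \left(\frac{|\mathbb S^{d-1}|}{2\pi d\,a\,|\omega|}\right)^{2/d}j_{(d-2)/2,1}^2 .
$$
The right-hand side is exactly the uniform constant obtained in [EFK].

One can also use the inclusion $T_{\pm1/a}\subset\{x_1^2+x_2^2<4a^2\}\times(-a,a)^{d-2}$, which gives
$$
c\ \ge\ \frac{j_{0,1}^2+(d-2)\pi^2}{4a^2}.
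$$
If $d=3$ and $\omega$ is a centred disc, with lowest eigenvalue $\mu_0=j_{0,1}^2/a^2$, this yields $c\ge0.676\,\mu_0$. The uniform bound in [EFK] for this case is approximately $0.607\,\mu_0$.

**Other exponents.** Section 3 makes no use of Hilbert space structure. For $1<p<\infty$, replace the squares in the integrands by $p$-th powers and $H^1$ by $W^{1,p}$. Normalise the cut-off in $L^p$, so that its error is $o(1)$, and use the $L^p$ Poincaré inequality on an interval. The same argument then proves (A) and (B) for the infima of the Rayleigh quotients of the $p$-Laplacian.
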